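\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\stabirr}{stab.irr}
\DeclareMathOperator{\unirr}{uni.irr}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[On Bastianelli's theorem for surfaces in $\mathbb{P}^3$]{A short proof of Bastianelli's theorem on irrationality of surfaces in $\mathbb{P}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The degree of irrationality $\irr(X)$ measures how far a variety $X$ is from being rational.
For a smooth surface $S\subset\PP^3$ of degree $d\geq 5$, Bastianelli proved that $\irr(S\times\PP^m)=\irr(S)$ for all $m$, and that the least degree of irrationality of a surface dominating $S$ is $d-2$ or $d-1$, according to whether or not $S$ contains a rational curve.
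We deduce both statements directly from the vanishing of holomorphic two-forms on projective space, without classifying correspondences.
Our proof of the first statement also covers quartic surfaces, a case which he left open.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{B}, Bastianelli determined two measures of irrationality for every smooth surface in $\PP^3$ of degree at least five.
This note gives a short and self-contained proof of his result.

Let $X$ be an irreducible complex projective variety of dimension $n$.
Its \emph{degree of irrationality} $\irr(X)$ is the smallest degree of a dominant rational map $X\dashrightarrow\PP^n$.
This birational invariant generalizes the gonality of curves, and we refer to \cite{BDELU,CM} for its history.
For a smooth surface $S\subset\PP^3$ of degree $d\geq5$, Bastianelli, Cortini and De Poi \cite[Theorem 1.3]{BCD} showed that $\irr(S)$ is $d-1$ or $d-2$, and they described the surfaces attaining the lower value.

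Stable rationality and unirationality lead in the same way to the invariants
\begin{align*}
\stabirr(X)&:=\min\big\{\irr(X\times\PP^m)\ \big|\ m\geq 0\big\},\\
\unirr(X)&:=\min\big\{\irr(Y)\ \big|\ \dim Y=n\text{ and there is a dominant map }Y\dashrightarrow X\big\}.
\end{align*}
The result we reprove is the following \cite[Theorem 1.2]{B}.

\begin{theorem}[Bastianelli]\label{theorem Main}
Every smooth surface $S\subset\PP^3$ of degree $d\geq5$ satisfies
\begin{itemize}
\item[(i)] $\stabirr(S)=\irr(S)$;

\smallskip
\item[(ii)] $\unirr(S)=d-2$ if there is a rational curve on $S$, and $\unirr(S)=d-1$ if there is none.
\end{itemize}
\end{theorem}

We obtain (i) for $d=4$ as well, which was the one case left undecided in \cite{B} (see Remark \ref{remark K3}).
Yang \cite{Y} has computed both invariants for very general hypersurfaces of degree $d\geq 2n+2$ in $\PP^{n+1}$, but for arbitrary smooth surfaces the only earlier proof we know is the original one.
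It rests on Lopez and Pirola's classification of correspondences with null trace and degree $d-2$ into three types \cite[Theorem 1.3]{LP}.
Assertion (ii) is checked there type by type.
For (i), a map $S\times\PP^m\dashrightarrow\PP^{m+2}$ is restricted over the planes of $\PP^{m+2}$, the classification is applied to the resulting covering families of curves, and the countability of rational curves on $S$ is used to show that the outcome does not depend on the plane.

\smallskip
Our proof needs no classification, restriction to planes, covering families or countability.
It starts, as \cite{LP} does, from Mumford's induced differentials \cite{M}: the branches $x_1,\dots,x_k$ of a multivalued algebraic map from a projective space to $S$ satisfy
$$x_1^*\omega+\dots+x_k^*\omega=0$$
for each holomorphic two-form $\omega$ on $S$.
It is impossible for exactly one term to be non-zero, and this is known to give $k\geq d-2$, with collinear points in case of equality (see \cite[Lemma 2.5]{LP} and \cite[Lemma 2.4 and Theorem 2.5]{BCD}).
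The observation we add is that, when $k=d-2$, one can choose $\omega$ so that exactly \emph{two} prescribed terms are non-zero.
These terms then have the same kernel, so all the branches are constant in the same directions.
Assertion (i) follows in a few lines.

For (ii), we look at the two residual points cut out on $S$ by the line through the $x_i$.
Residual points are a familiar tool in this subject (see \cite[Section 4]{BCD}, \cite[Section 3]{BDELU} and \cite[Section 3]{Y}), and they sweep out the curves that appear in the classification of \cite{LP}.
We take from \cite{B} the use of tangent lines along a rational curve, and the idea of detecting a rational curve through its symmetric square.

In Section 2 we prove the relation above and its consequences, including the known ones.
Theorem \ref{theorem Main} is proved in Section 3.

\section{Preliminaries}

\subsection*{Notation}
Varieties are irreducible, projective and defined over $\mathbb{C}$.
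Rational curves may be singular.
Throughout, $S\subset\PP^3$ is a smooth surface of degree $d\geq4$.
We write $T_pS\subset\PP^3$ for its tangent plane at $p$, and $X^{(k)}$ for the $k$-fold symmetric product of a variety $X$.

\subsection{Measures of irrationality}
Projection from a point of $S$ has degree $d-1$, and taking the product of a map with the identity of $\PP^m$ preserves its degree.
Hence
\begin{equation}\label{equation Upper}
\unirr(S)\leq\irr(S)\leq d-1\qquad\text{and}\qquad\irr(S\times\PP^m)\leq\irr(S).
\end{equation}
By adjunction $K_S\cong\mathcal{O}_S(d-4)$.
Thus $S$ has a non-zero holomorphic two-form, and in particular it is not covered by lines.

We also use the classical theorems of L\"uroth and Castelnuovo: a curve or a surface dominated by a projective space is rational \cite[Chapter V]{Be}.
For $d\geq 5$ the second one is only a shortcut (see Remark \ref{remark Castelnuovo}).

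\subsection{Correspondences and their traces}

\begin{definition}
A \emph{correspondence of degree $k$} on $\PP^n\times S$ is an $n$-dimensional subvariety $\Gamma\subset\PP^n\times S$ which dominates both factors and has degree $k$ over $\PP^n$.
Here $n\geq2$ is arbitrary.
\end{definition}

For instance, let $Y$ be an $n$-dimensional variety with dominant maps $\Phi\colon Y\dashrightarrow\PP^n$ and $\psi\colon Y\dashrightarrow S$.
The closure of the image of $(\Phi,\psi)$ is a correspondence of degree at most $\deg\Phi$, which we call the \emph{induced} correspondence.

Over a small ball $\Delta$ around a general point of $\PP^n$, a correspondence of degree $k$ is the disjoint union of the graphs of $k$ holomorphic maps
$$x_1,\dots,x_k\colon\Delta\longrightarrow S,$$
called its \emph{branches}.
All of them are submersions.
Indeed, $\Gamma\to S$ is smooth outside a proper closed subset of $\Gamma$, which has dimension less than $n$ and so does not dominate $\PP^n$.
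The sum $\gamma(t):=x_1(t)+\dots+x_k(t)$ defines a rational map $\gamma\colon\PP^n\dashrightarrow S^{(k)}$.

The next fact is classical (see \cite{G,M}).

\begin{lemma}\label{lemma Trace}
For every holomorphic two-form $\omega$ on $S$, we have
\begin{equation}\label{equation Trace}
x_1^*\omega+\dots+x_k^*\omega=0.
\end{equation}
\end{lemma}

\begin{proof}
The sum does not depend on the order of the branches, so it is a holomorphic form on a Zariski open subset of $\PP^n$.
Away from a subset of codimension two in $\PP^n$, a desingularization of $\Gamma$ is a finite cover, given in local coordinates by $(z_1,\dots,z_n)\mapsto(z_1^e,z_2,\dots,z_n)$.
Summing a holomorphic form over the substitutions $z_1\mapsto\zeta z_1$, with $\zeta^e=1$, gives a holomorphic form in the variables $z_1^e,z_2,\dots,z_n$.
Hence our sum extends in codimension one, and then to all of $\PP^n$ by Hartogs' theorem.
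It vanishes because $H^0(\PP^n,\Omega^2)=0$.
\end{proof}

\begin{lemma}\label{lemma Key}
Consider a correspondence of degree $k$ on $\PP^n\times S$, and a point $t\in\Delta$.
\begin{itemize}
\item[(a)] We have $k\geq d-2$.
\item[(b)] If $k=d-2$, the points $x_1(t),\dots,x_k(t)$ lie on a line.
\item[(c)] If $k=d-2$, the differentials $\dd x_1,\dots,\dd x_k$ have the same kernel at $t$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $p_i:=x_i(t)$.
Given at most $d-4$ planes, we may complete them to $d-4$ planes by adding general ones.
As $K_S\cong\mathcal{O}_S(d-4)$, we get a two-form $\omega$ which vanishes at exactly those $p_i$ lying on the given planes.
The corresponding terms of \eqref{equation Trace} vanish at $t$.
At each remaining $p_i$, the form $\omega$ is non-degenerate because $\dim S=2$.
Since $\dd x_i$ is surjective, the term $x_i^*\omega$ is then non-zero at $t$, and its kernel is $\ker\dd x_i$.

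(a) If $k\leq d-3$, take a general plane through each of $p_2,\dots,p_k$.
Then only the first term of \eqref{equation Trace} is non-zero, which is absurd.

(b) Suppose that, say, $p_3$ is not on the line $\langle p_1,p_2\rangle$.
Take a general plane through this line, and a general plane through each $p_i$ with $i\geq4$.
These are $k-2=d-4$ planes, and they leave only the third term, which is again absurd.

(c) Take a general plane through each of the $d-4$ points $p_i$ with $i\geq3$.
Then $x_1^*\omega=-x_2^*\omega\neq0$ at $t$, so $\ker\dd x_1=\ker\dd x_2$.
The same applies to any pair of branches.
\end{proof}

\section{Proofs}

We treat first $\unirr(S)$ and then $\stabirr(S)$.
The two arguments are independent, and together they give Theorem \ref{theorem Main}.

\begin{theorem}\label{theorem Unirr}
Assume $d\geq5$.
If there is a rational curve on $S$, then $\unirr(S)=d-2$.
If there is none, then $\unirr(S)=d-1$.
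\end{theorem}

\begin{proof}
By Lemma \ref{lemma Key}(a), applied to induced correspondences, and by \eqref{equation Upper}, we have
$$d-2\leq\unirr(S)\leq d-1.$$

Suppose that $R\subset S$ is a rational curve.
The pairs $(p,\ell)$, where $p\in R$ and $\ell$ is a line with $p\in\ell\subset T_pS$, form the projectivization $B$ of a rank two vector bundle on $R$.
So $B$ is a rational surface.
The triples $(p,\ell,x)$ with $x\in\ell$ form a $\PP^1$-bundle $\Lambda\to B$.
The projection $\Lambda\to\PP^3$ is surjective: for fixed $x$, the condition $x\in T_pS$ is a homogeneous equation of degree $d-1$ in $p$, so it has a solution on $R$.
Hence some component $Y\subset\Lambda$ of the preimage of $S$ is a surface dominating $S$.
It dominates $B$, because $S$ is not covered by lines.
It is not the section $\{x=p\}$, whose image is $R$.
For general $(p,\ell)\in B$, the tangent line $\ell$ meets $S$ in at most $d-2$ points other than $p$.
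Therefore $\irr(Y)\leq\deg(Y\to B)\leq d-2$, and $\unirr(S)=d-2$.

Now suppose, for a contradiction, that $S$ has no rational curves and $\unirr(S)=d-2$.
By Lemma \ref{lemma Key}, there is a correspondence of degree $d-2$ on $\PP^2\times S$, and for general $t\in\PP^2$ the points $x_i(t)$ span a line $\ell_t$.
As $S$ contains no lines, we can write
$$\ell_t\cdot S=x_1(t)+\dots+x_{d-2}(t)+p(t)+q(t),$$
where $t\mapsto p(t)+q(t)$ is a rational map $\rho\colon\PP^2\dashrightarrow S^{(2)}$.
Either $p$ and $q$ are themselves rational maps $\PP^2\dashrightarrow S$, possibly equal, or they are the two sheets of an irreducible surface $Z\subset\PP^2\times S$ of degree two over $\PP^2$.

In the first case $p$ and $q$ are constant, since a non-constant map would send a general line to a rational curve.
Then all the lines $\ell_t$ lie in one plane: they equal $\langle p,q\rangle$ if $p\neq q$, and they lie in $T_pS$ if $p=q$.
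This is impossible, because the points $x_1(t)$ fill an open subset of $S$.

In the second case $Z$ does not dominate $S$, by Lemma \ref{lemma Key}(a) and the inequality $2<d-2$.
Its image contains the distinct points $p(t)$ and $q(t)$, so it is an irreducible curve $C$.
The pair $\rho(t)$ spans $\ell_t$, and therefore determines $x_1(t)$ up to finitely many choices.
Thus $\rho$ has two-dimensional image, that is, $\PP^2$ dominates $C^{(2)}$.
Rational maps from $\PP^2$ to abelian varieties are constant, so the Abel--Jacobi map $\widetilde C^{(2)}\to J(\widetilde C)$ of the normalization $\widetilde C$ is constant.
Hence $C$ is rational, a contradiction.
\end{proof}

\begin{theorem}\label{theorem Stabirr}
Assume $d\geq4$.
Then $\irr(S\times\PP^m)=\irr(S)$ for every $m\geq0$.
\end{theorem}

\begin{proof}
Let $\Phi\colon S\times\PP^m\dashrightarrow\PP^{m+2}$ be dominant of degree $k$.
By \eqref{equation Upper}, it suffices to show that $\irr(S)\leq k$, and we may assume $k\leq d-2$.
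Consider the correspondence induced by $\Phi$ and the projection to $S$.
By Lemma \ref{lemma Key}(a), both its degree and $k$ equal $d-2$.

Use a local inverse of $\Phi$ to identify $\Delta$ with an open set of points $(x,w)\in S\times\PP^m$.
Then one of the branches is $x_1(x,w)=x$.
Its derivatives with respect to $w$ vanish, so by Lemma \ref{lemma Key}(c) the same holds for all the branches.
Hence the rational map $\gamma\circ\Phi$ does not depend on $w$, that is,
$$\gamma\big(\Phi(x,w)\big)=F(x)$$
for some rational map $F\colon S\dashrightarrow S^{(k)}$.

Since $x$ is one of the $k$ points of the cycle $F(x)$, the fibres of $F$ have at most $k$ points.
So the closure $B$ of the image of $F$ is a surface, and $F\colon S\dashrightarrow B$ has degree at most $k$.
Finally, $\gamma\colon\PP^{m+2}\dashrightarrow B$ is dominant, so $B$ is rational by Castelnuovo's theorem.
Thus $\irr(S)\leq k$.
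\end{proof}

This completes the proof of Theorem \ref{theorem Main}.

\begin{remark}\label{remark Castelnuovo}
For $d\geq5$, the rationality of $B$ in the last step can also be seen directly, from a congruence of lines of order one as in \cite[Section 4]{BCD}.
A general $b\in B$ consists of $d-2$ points, all sent to $b$ by $F$, which span a line $\ell_b$.
Let $\mu\colon\Lambda\to\PP^3$ be the family of these lines over a suitable smooth model of $B$.
Its image contains $S$ and is covered by lines, so $\mu$ is surjective.
Write $\mu^*S=G+E$, where $G$ is the graph of $F$ and $E$ is effective of degree two on the lines.
A component of $E$ dominating $S$ would also dominate $B$, and its pullback by $\gamma$ would give a correspondence of degree at most two, against Lemma \ref{lemma Key}(a).
Hence $(\deg\mu)S=\mu_*\mu^*S=\mu_*G=S$.
So $\mu$ is birational, and $b\mapsto\ell_b\cap H$ maps $B$ birationally onto a general plane $H$.
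\end{remark}

\begin{remark}\label{remark K3}
For a smooth quartic $S$, the bounds $2\leq\stabirr(S)\leq3$ were recorded in \cite[Remark 3.3]{B}.
By the Enriques--Campedelli theorem, a projective K3 surface has degree of irrationality two precisely when it contains a smooth hyperelliptic curve of genus at least two (see \cite[Theorem 3.4]{BCCD} for a proof).
Theorem \ref{theorem Stabirr} therefore gives $\stabirr(S)=2$ if $S$ contains such a curve, and $\stabirr(S)=3$ if it does not.
\end{remark}

\end{document}
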